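\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\vac{\mathbf{1}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\ph{\varphi}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\lieh{\mathfrak{h}}
\def\liek{\mathfrak{k}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Cancellation of lattice vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
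We prove that lattice vertex algebras of arbitrary signature can be cancelled from tensor products with simple vertex operator algebras of CFT type that have no currents. For strongly rational vertex operator algebras with currents, the tensor product still determines the Heisenberg commutant. Both results follow from the conjugacy of Cartan subalgebras in $A\otimes V_{II_{q,q}}$, which we establish for all $q$. We also show that every graded endomorphism of such a vertex algebra is an automorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Every nondegenerate even lattice $L$ gives rise to a \emph{lattice vertex algebra} $V_L$ \cite{B1}. Tensoring with the vertex algebra of the hyperbolic plane $H=II_{1,1}$ is the first step in Borcherds's construction of the Monster Lie algebra \cite{B2}. This operation loses information. For instance, the $24$ Niemeier lattices become isomorphic after adding $H$, and H\"ohn and Scheithauer \cite{HS} found similar coincidences among vertex operator algebras that are not of lattice type. This leads to a \emph{cancellation problem}: how much of a vertex operator algebra $A$ is determined by $A\otimes V_L$?

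The closest earlier work is that of Y.~Moriwaki \cite{Mo1}. By analogy with lattices, he wished to place $A$ and $B$ in the same \emph{genus} when $A\otimes V_H\cong B\otimes V_H$. For lack of tools to analyze vertex algebras with infinite-dimensional weight spaces, he required in addition that the isomorphism respect given Heisenberg subalgebras. For strongly rational algebras, the resulting relation was studied further by S.~M\"oller and B.~Rayhaun \cite{MR} under the name \emph{hyperbolic genus}. To remove the extra requirement one needs a conjugacy theorem for Cartan subalgebras. For positive definite lattices it is supplied by the finite-dimensional Lie algebra of currents, as in \cite{DN,CK}. For Kac--Moody algebras it is a theorem of Peterson and Kac \cite{PK}. Neither result applies to $A\otimes V_L$ with $L$ indefinite, and to our knowledge the cancellation problem has remained open.

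In this paper, we prove that all Cartan subalgebras of $A\otimes V_{II_{q,q}}$ are conjugate, for every $q$. Here $A$ can be any strongly rational vertex operator algebra, or any simple vertex operator algebra of CFT type with $A_1=0$. We deduce that, for lattices $L$ and $M$ of arbitrary signature, a graded isomorphism $A\otimes V_L\cong B\otimes V_M$ forces the Heisenberg commutants of $A$ and $B$ to be isomorphic. In particular, $A\cong B$ when $A_1=B_1=0$. The case $q=1$ shows that, for these algebras, the Heisenberg subalgebras can be omitted from the definition of the genus.

Two restrictions should be kept in mind. Our isomorphisms are assumed to preserve conformal weights, although they need not preserve conformal vectors. For a general lattice $L$, we obtain the conjugacy of Cartan subalgebras only after adding copies of $E_8$ to $L$, which is enough for cancellation.

The paper is arranged as follows. Section \ref{s2} collects known facts about Heisenberg and lattice subalgebras.

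In Section \ref{s3}, we define Cartan subalgebras. By counting the zeros of a four-point function, we show that a self-commuting field of weight zero and definite charge is the vertex operator of an isotropic vector.

Section \ref{s4} contains the main construction. We complete the vertex algebra with respect to a generic ordering of its charges, and in the completion we conjugate a self-commuting field to its lowest term. This allows us to remove a hyperbolic plane from both sides of a homomorphism.

In Section \ref{s5}, we prove the conjugacy theorem and derive the applications.

All vector spaces are over $\CC$, and $H^r=II_{r,r}$ denotes the orthogonal sum of $r$ copies of $H$. The \emph{order} of a nonzero Laurent series in $z$ is the lowest exponent that occurs in it.

\section{Preliminaries on lattice subalgebras}\label{s2}

In this section, we fix notation and recall how Heisenberg and lattice subalgebras act on a vertex algebra. General references are \cite{K,LL}.

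\subsection{Graded vertex algebras}

A vertex algebra $V=\bigoplus_{n\in\ZZ}V_n$ is \emph{graded} if $\vac\in V_0$ and $(V_m)_{(j)}V_n\subset V_{m+n-j-1}$. The integer $n$ is called the \emph{weight}, and $V_n$ may be infinite dimensional. Subalgebras, ideals and homomorphisms will always be graded, and homomorphisms preserve $\vac$. We write $T$ for the translation operator, and we will use the formulas
\begin{align}
[a_{(m)},b_{(n)}]&=\sum_{j\ge0}\binom mj (a_{(j)}b)_{(m+n-j)}\,, \label{comm}\\
(a_{(-1)}b)_{(n)}&=\sum_{i\ge0}\bigl(a_{(-1-i)}b_{(n+i)}+b_{(n-1-i)}a_{(i)}\bigr)\,. \label{nop}
\end{align}
Vectors $a,b$ \emph{commute} if $a_{(j)}b=0$ for all $j\ge0$. Vectors that commute with themselves and with each other generate a commutative associative algebra, with product $a_{(-1)}b$ and derivation $T$.

A \emph{conformal} vertex algebra is a graded one with a conformal vector $\om$, whose modes $L_n=\om_{(n+1)}$ satisfy $L_{-1}=T$ and $L_0|_{V_n}=n$. It is \emph{self-dual} if $L_1$ is locally nilpotent and there is a nondegenerate bilinear form such that
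\begin{equation}\label{inv}
\langle Y(a,z)b,c\rangle=\bigl\langle b,Y\bigl(e^{zL_1}(-z^{-2})^{L_0}a,z^{-1}\bigr)c\bigr\rangle\,.
\end{equation}
The vertex algebra of any nondegenerate even lattice is self-dual \cite{B1,S}.

\subsection{Heisenberg subalgebras}\label{sheis}

Let $\lieh\subset V_1$ be a finite-dimensional subspace with a nondegenerate symmetric form $(\cdot|\cdot)$, such that
\[
[h_{(m)},h'_{(n)}]=m\,\de_{m,-n}(h|h')\,,\qquad h,h'\in\lieh\,.
\]
Assume that the $h_{(m)}$ with $m>0$ are locally nilpotent, and that $V=\bigoplus_{\al\in\lieh}V^\al$, where $h_{(0)}$ acts on $V^\al$ as $(h|\al)$. We call $\al$ the \emph{charge}. Then $V=S\otimes\Om$, where $S$ is the polynomial algebra generated by the $h_{(-m)}$ with $m>0$, and the \emph{vacuum space} $\Om=\bigoplus\Om^\al$ is the common kernel of the $h_{(m)}$ with $m>0$. Let $\pr\colon V\to\Om$ be the projection along the span of all $h_{(-m)}V$ with $m>0$.

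Following Lepowsky and Wilson \cite{LW}, we write for $v\in\Om^\al$:
\begin{gather*}
Y(v,z)=E^-(\al,z)\,E^+(\al,z)\,Z(v,z)\,,\\
E^-(\al,z)=\exp\sum_{m>0}\frac{\al_{(-m)}}{m}z^m\,,\qquad
E^+(\al,z)=\exp\sum_{m>0}\frac{\al_{(m)}}{-m}z^{-m}\,.
\end{gather*}
The operator $Z(v,z)$ commutes with all $h_{(m)}$, $m\ne0$, so it acts on $\Om$. For $v'\in\Om^\be$ and $w\in\Om$, we have $\pr Y(v,z)w=Z(v,z)w$ and
\begin{equation}\label{zz}
\pr Y(v,z_1)Y(v',z_2)w=\Bigl(1-\frac{z_2}{z_1}\Bigr)^{(\al|\be)}Z(v,z_1)Z(v',z_2)w\,.
\end{equation}

We call $v\in\Om^\al$ \emph{exponential} if it has a partner $v'\in\Om^{-\al}$ such that
\[
Tv=\al_{(-1)}v\,,\quad Tv'=-\al_{(-1)}v'\,,\quad Y(v,z)v'\in z^{-(\al|\al)}\bigl(\vac+zV[[z]]\bigr)\,.
\]
In this case (see \cite{D} and \cite[Sections 5.4, 5.5]{K}),
\begin{equation}\label{vop}
Y(v,z)=E^-(\al,z)\,E^+(\al,z)\,e_\al\, z^{\al_{(0)}}\,,
\end{equation}
where $e_\al$ commutes with all $h_{(m)}$, $m\neq0$, and maps each $V^\ga$ bijectively onto $V^{\ga+\al}$. In particular, $(\al|\ga)\in\ZZ$ whenever $V^\ga\ne0$. For exponential vectors of charges $\al$ and $\be$, locality gives $e_\al e_\be=(-1)^{(\al|\be)}e_\be e_\al$. Hence, if $\al,\be$ form a basis of a nondegenerate lattice, the two vectors and their partners generate the vertex algebra of that lattice.

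\subsection{Hyperbolic planes}

The next lemma is a form of the complete reducibility of modules over lattice vertex algebras (cf.\ \cite{D,DLM}).

\begin{lemma}\label{lsplit}
Let\/ $V$ be a graded vertex algebra with a subalgebra\/ $V_P$, where\/ $P\cong H^r$. Then\/ $V=A\otimes V_P$, where\/ $A$ is the common kernel of the\/ $h_{(m)}$ with\/ $h\in P$ and\/ $m\ge0$.
\end{lemma}
\begin{proof}
Let $\de\in P$ be isotropic and $v\in V$. The modes of $e^{\de}$, $e^{-\de}$ and $\de$ generate a commutative algebra. Denote by $R$ its quotient by the annihilator of $v$. Then $Y(e^\de,z)$ defines a unit of $R(\!(z)\!)$ with logarithmic derivative $Y(\de,z)$. After $R$ is decomposed into a finite product of rings, every such unit has the form $z^kf_+f_-$, where $f_+\in R[[z]]^\times$ and $f_-\in 1+z^{-1}R[z^{-1}]$ has nilpotent nonconstant coefficients \cite{CC}. Therefore, $\de_{(0)}$ is semisimple on $Rv$, and the $\de_{(m)}$ with $m>0$ are nilpotent on it.

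Since $P$ has a basis of isotropic vectors, Section \ref{sheis} applies to $\lieh=\CC\otimes P$, and all charges lie in $P^*=P$. By \eqref{vop}, $A=\Om^0$ commutes with $V_P$ and $\Om^\ga=e_\ga A$ for $\ga\in P$. Thus the product map $A\otimes V_P\to V=S\otimes\Om$ is bijective.
\end{proof}

\section{Cartan subalgebras}\label{s3}

In this section, we introduce the vertex algebras to which our results apply. We bound their weights from below and describe their self-commuting vectors of weight zero and definite charge.

\subsection{Cartan pairs}

\begin{definition}\label{dcartan}
Let $V$ be a self-dual conformal vertex algebra. A \emph{Cartan subalgebra} of $V$ is a space $\lieh\subset V_1$ of primary vectors such that:
\begin{enumerate}
\item[(a)] $\lieh=\CC\otimes Q$ for a subalgebra $V_Q\subset V$, where $Q$ is a nondegenerate even lattice;
\item[(b)] $V=\bigoplus_{\al\in\lieh}V^\al$, and each $V^\al$ has finite-dimensional weight spaces $V^\al_n$, which vanish for $n\ll0$;
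\item[(c)] $V^0_n=0$ for $n<0$, $V^0_0=\CC\vac$ and $V^0_1=\lieh$.
\end{enumerate}
We then call $(V,\lieh)$ a \emph{Cartan pair}, and $\Om^0$ its \emph{Heisenberg commutant}. If $Q$ has signature $(p,q)$, we call $q$ the \emph{index} of the pair.
\end{definition}

We denote by $\La$ the group generated by the charges of $V$. By \eqref{vop}, we have $Q\subset\La\subset Q^*$. Note also that $\Om^0_1=0$ by (c).

\begin{example}\label{ecartan}
Let $A$ be a \emph{strongly rational} vertex operator algebra, i.e., simple, self-dual, rational, $C_2$-cofinite and of CFT type. Then the Lie algebra $A_1$ is reductive \cite{DM}. Each of its Cartan subalgebras acts semisimply on $A$, and it equals $\CC\otimes Q$ for a subalgebra $V_Q$ with $Q$ positive definite \cite{Ma}. Hence it is a Cartan subalgebra of $A$.

If $A$ is any simple vertex operator algebra of CFT type with $A_1=0$, then $A$ is self-dual \cite{Li}, so $(A,0)$ is a Cartan pair. Finally, $(V_L,\CC\otimes L)$ is a Cartan pair for every nondegenerate even lattice $L$, and tensor products of Cartan pairs are Cartan pairs.
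\end{example}

From now on, $(V,\lieh)$ is a Cartan pair.

\begin{lemma}\label{ldual}
For every nonzero\/ $v\in\Om^\al_n$, there exist\/ $n^*\le n$ and\/ $v^*\in\Om^{-\al}_{n^*}$ such that\/ $v^*_{(n+n^*-1)}v=\vac$. Consequently, $V$ has no proper nonzero ideals.
\end{lemma}
\begin{proof}
By \eqref{inv}, $L_0$ is self-adjoint and the adjoint of $h_{(m)}$ is $-h_{(-m)}$. Hence the form pairs $\Om^\al_n$ nondegenerately with $\Om^{-\al}_n$. Choose $w\in\Om^{-\al}_n$ with $\langle w,v\rangle\ne0$. Then
\[
0\ne\langle Y(w,z)\vac,v\rangle=(-z^{-2})^n\bigl\langle\vac,Y(e^{zL_1}w,z^{-1})v\bigr\rangle\,.
\]
Thus, for some $j\ge0$, the series $Y(L_1^jw,z)v$ has a nonzero component in $V^0_0=\CC\vac$. Since $L_1$ preserves $\Om^{-\al}$, a multiple of $L_1^jw$ can serve as $v^*$.

A nonzero ideal is stable under all $h_{(m)}$, so it meets some $\Om^\al_n$ nontrivially. It therefore contains $\vac$.
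\end{proof}

\subsection{A bound on the weights}

\begin{lemma}\label{lfour}
For every nonzero\/ $v\in\Om^\al_n$, the series\/ $Y(v,z)v$ is nonzero and its order\/ $s$ satisfies\/ $s\le2n$. If\/ $s=2n$, then\/ $(\al|\al)=2n$.
\end{lemma}
\begin{proof}
Take $v^*$ from Lemma \ref{ldual} and put $m=n+n^*$. Let $\la$ be a linear functional on $V$ that factors through $\pr$, vanishes in all weights other than $n$, and satisfies $\la(v)=1$. By locality and associativity, the series
\begin{gather*}
\la\bigl(Y(v,z_1)Y(v^*,z_2)v\bigr)\,,\qquad \la\bigl(Y(v^*,z_2)Y(v,z_1)v\bigr)\,,\\
\la\bigl(Y(Y(v,z_1-z_2)v^*,z_2)v\bigr)
\end{gather*}
are expansions of one homogeneous rational function, whose poles lie on $z_1z_2(z_1-z_2)=0$. Let $f(z)$ be its value at $z_1=z$, $z_2=1$.

Since $\Om^0_1=0$, we have $Z(v^*,z_2)v=z_2^{-m}(\vac+\sum_{j\ge2}w_jz_2^j)$ with $w_j\in\Om^0_j$. Moreover, $\la(Z(v,z)\vac)=1$ and $\la(Z(v,z)w_j)\in\CC z^{-j}$. Hence the first expansion and \eqref{zz} give
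\begin{equation}\label{finf}
f(z)=(1-z^{-1})^{-(\al|\al)}\bigl(1+O(z^{-2})\bigr)=1+(\al|\al)z^{-1}+O(z^{-2})
\end{equation}
as $z\to\infty$. In particular, $f\ne0$.

The second expansion now shows that $Y(v,z)v\ne0$ and that $f$ has order at least $s$ at $z=0$. Since $V^0$ has no negative weights, the third shows that $f$ has order at least $-m$ at $z=1$. Therefore,
\[
f(z)=z^s(z-1)^{-m}g(z)
\]
for a polynomial $g$. By \eqref{finf}, we have $s+\deg g=m\le2n$. If $s=2n$, then $m=2n$ and $g=1$. In that case $f=(1-z^{-1})^{-2n}$, and \eqref{finf} gives $(\al|\al)=2n$.
\end{proof}

For a nonzero $v\in\Om^\al_n$, we call $d(v)=n-(\al|\al)/2$ its \emph{defect}. By \eqref{vop}, the bijections $e_\ga\colon\Om^\al\to\Om^{\al+\ga}$ with $\ga\in Q$ preserve the defect.

\begin{lemma}\label{lbound}
If\/ $n<(\al|\al)/2$, then\/ $V^\al_n=0$.
\end{lemma}
\begin{proof}
We have to show that all defects are non-negative. They are bounded below, by Definition \ref{dcartan}(b) and the finiteness of $\La/Q$. For a nonzero $v\in\Om^\al_n$, the leading coefficient $v'$ of $Y(v,z)v$ lies in $\Om^{2\al}$. By Lemma \ref{lfour}, its weight is $2n+s\le4n$, so $d(v')\le4d(v)$. If $d(v)$ were negative, iteration would produce arbitrarily negative defects.
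\end{proof}

\subsection{Self-commuting vectors of weight zero}

\begin{proposition}\label{punit}
Let\/ $U\in V^\al_0$ be nonzero and commute with itself. Then\/ $(\al|\al)=0$, and\/ $U$ is an exponential vector. Its partner\/ $U^{-1}\in V_0^{-\al}$ commutes with\/ $U$ and with itself.
\end{proposition}
\begin{proof}
Fix a basis $\{h^i\}$ of $\lieh$. We order the monomials in the variables $h^i_{(-m)}$ as follows. A larger degree makes a monomial greater. For equal degrees, a smaller weight makes it greater. The remaining ties are broken lexicographically. This total order is compatible with multiplication.

Write $U=\sum_\mu\mu\, v_\mu$, where the $\mu$ are monomials and $v_\mu\in\Om^\al$. Let $\mu_0$ be the greatest monomial with $v_{\mu_0}\ne0$. Then $v=v_{\mu_0}$ has weight $n\le0$.

The field $Y(\mu v_\mu,z)$ is a normally ordered product of $Y(v_\mu,z)$ and derivatives of the fields $Y(h^i,z)$. Expand
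\[
E^-(\al,z)^{-1}\,Y(\mu v_\mu,z)\,\mu'v_{\mu'}
\]
in monomials. A term that uses a mode $h_{(m)}$ with $m\ge0$ has degree smaller than that of $\mu\mu'$. The creation part of $Y(h^i_{(-m)}\vac,z)$ equals $h^i_{(-m)}$ plus variables of larger weight. Hence no monomial greater than $\mu\mu'$ occurs, and the coefficient of $\mu\mu'$ is $Z(v_\mu,z)v_{\mu'}$.

It follows that $Z(v,z)v$ is the coefficient of $\mu_0^2$ in $E^-(\al,z)^{-1}Y(U,z)U$, which is a power series. Thus $Y(v,z)v$ has order $s\ge0\ge2n$. By Lemma \ref{lfour}, we get $s=n=0$ and $(\al|\al)=0$.

Now Lemma \ref{lbound} shows that the spaces $V^{j\al}$ $(j\in\ZZ)$ have no negative weights. Hence $U\in\Om^\al$, and Lemma \ref{ldual} gives a vector $U^{-1}\in\Om_0^{-\al}$ with $(U^{-1})_{(-1)}U=\vac$. For the same reason, $U$ and $U^{-1}$ commute with themselves and with each other. The vector $J=(U^{-1})_{(-1)}TU$ lies in $V^0_1=\lieh$. By \eqref{comm},
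\[
h_{(1)}J=-(h|\al)(U^{-1})_{(0)}TU+(U^{-1})_{(-1)}h_{(0)}U=(h|\al)\vac\,,\qquad h\in\lieh\,.
\]
Therefore $J=\al$. In the differential algebra generated by $U^{\pm1}$, this gives $TU^{\pm1}=\pm\al_{(-1)}U^{\pm1}$.
\end{proof}

\begin{lemma}\label{lorder}
Let\/ $U$ be as in Proposition \ref{punit}, and let\/ $v\in V^\ga$ be nonzero. Then\/ $Y(U,z)v$ is nonzero and has order at most\/ $(\al|\ga)$. If equality holds, then\/ $\al_{(m)}v=0$ for all\/ $m>0$.
\end{lemma}
\begin{proof}
By \eqref{vop}, $Y(U,z)v=z^{(\al|\ga)}e_\al E^-(\al,z)E^+(\al,z)v$. Here $e_\al E^-(\al,z)$ is an invertible power series, and $E^+(\al,z)v$ is a polynomial in $z^{-1}$ with constant term $v$. This proves the bound. Equality means that $E^+(\al,z)v=v$, and taking the logarithm of $E^+(\al,z)$ gives the last claim.
\end{proof}

\subsection{Cores}

A subalgebra $V_P\subset V$ with $P\cong H^r$ is called \emph{adapted} if $P\subset\lieh$ and $e^\ga\in\Om^\ga$ for all $\ga\in P$. By Lemma \ref{lsplit}, we then have $V=A\otimes V_P$, and we call $A$ the \emph{complement} of $V_P$. Since $P$ is unimodular and $(P|\La)\subset\ZZ$, we also have $\La=P\oplus\La_P$, where $\La_P=\La\cap P^\perp$.

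\begin{lemma}\label{lcompl}
If\/ $(V,\lieh)$ has index\/ $q$, then\/ $(A,P^\perp)$ is a Cartan pair of index\/ $q-r$. Its vacuum space is\/ $\bigoplus_{\ga\in\La_P}\Om^\ga$. Its conformal vector is\/ $\om-\om_P$, where\/ $\om_P$ is the standard conformal vector of\/ $V_P$.
\end{lemma}
\begin{proof}
Every $h\in P$ is primary of weight one for both $\om$ and $\om_P$, so $\om-\om_P\in A$. As $\om_P$ commutes with $A$, the difference is a conformal vector of $A$, and its modes $L_n$ with $n\ge-1$ agree on $A$ with those of $\om$. The subspace $A$ is orthogonal to the span of all $h_{(-m)}V$ $(h\in P,\ m\ge0)$, which is complementary to it. Hence the invariant form is nondegenerate on $A$. Since $P\subset Q^*$, the lattice $Q\cap P^\perp$ spans $P^\perp$, which gives condition (a). The remaining claims follow from $V=S\otimes\Om$ and the description of $A$ in Lemma \ref{lsplit}.
\end{proof}

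\begin{definition}
When $r=q$, the complement $A$ is called a \emph{core} of $(V,\lieh)$. A Cartan pair is \emph{split} if it has a core.
\end{definition}

\begin{lemma}\label{lfinite}
Every core is a vertex operator algebra of CFT type. The cores of\/ $(V,\lieh)$ have only finitely many distinct graded dimensions.
\end{lemma}
\begin{proof}
For a core, $\La_P$ is positive definite, so the first claim follows from Lemma \ref{lbound}.

Choose $m\ge1$ with $m\La\subset Q$. The lattices $\La_P$ have a fixed rank and determinant, and their forms take values in $\frac1m\ZZ$. Hence they fall into finitely many isometry classes. The graded dimension of the core is determined by $\La_P$ together with the function that sends $\ga\in\La_P$ to the dimension of $\Om^\ga$ graded by defect. This function factors through $\La_P/m\La_P$. Its values lie in a finite set independent of $P$, because they depend only on the class of $\ga$ in $\La/Q$.
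\end{proof}

\begin{lemma}\label{lstab}
If\/ $(V,\lieh)$ has index\/ $q$ and\/ $8k>2q$, then the Cartan pair\/ $V\otimes V_{E_8^k}$ is split.
\end{lemma}
\begin{proof}
By \cite[Corollary 1.13.5]{N}, an indefinite even lattice has $H$ as an orthogonal summand if its rank is at least $l+3$, where $l$ is the minimal number of generators of its discriminant group. For $Q\oplus E_8^k$, the number $l$ is at most the rank of $Q$. Hence we can split off $H$ successively $q$ times.
\end{proof}

\section{Removing hyperbolic planes}\label{s4}

In this section, we study homomorphisms from $B\otimes V_{H^r}$ to $V$, where $B$ is any graded vertex algebra. No compatibility with the Cartan subalgebra of $V$ is assumed.

\subsection{First-order deformations}

We begin by showing that a first-order deformation of a self-commuting exponential vector is inner. The first half of the proof adapts the homotopy formula for the variational complex (see, e.g., \cite{BDK}).

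\begin{lemma}\label{lpoin}
Let\/ $U\in V_0^\al$ be as in Proposition \ref{punit}, with\/ $\al\ne0$. Suppose that\/ $y\in V^\ga_0$ satisfies
\begin{equation}\label{coc}
U_{(j)}y+y_{(j)}U=0\,,\qquad j\ge0\,.
\end{equation}
Then\/ $y=x_{(0)}U$ for some\/ $x\in V_1^{\ga-\al}$.
\end{lemma}
\begin{proof}
Let $\mathcal C\subset V_0^\ga$ be the finite-dimensional space of solutions of \eqref{coc}, and let $\mathcal B$ be the space of all $x_{(0)}U$ with $x\in V_1^{\ga-\al}$. Since $x_{(0)}$ is a derivation, $\mathcal B\subset\mathcal C$. It suffices to find an injective linear map $\mathcal C\to\mathcal B$.

For $b\in V_1^{-\al}$ and $y\in\mathcal C$, equations \eqref{nop} and \eqref{coc} give
\begin{equation}\label{hom}
(b_{(-1)}y)_{(0)}U=-\sum_{i\ge0}b_{(-1-i)}U_{(i)}y+\sum_{i\ge0}y_{(-1-i)}b_{(i)}U\,.
\end{equation}
The left-hand side lies in $\mathcal B$. We choose $b$ according to the sign of $k=(\al|\ga)$.

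Suppose that $k\ge0$. Pick $p\in\lieh$ with $(p|\al)=1$, and let $b=(U^{-1})_{(-1)}p$. By \eqref{nop}, $b_{(i)}U=\de_{i,0}\vac$ for $i\ge0$. Thus the right-hand side of \eqref{hom} is $(1+D)y$, where
\[
D=-\sum_{i\ge0}b_{(-1-i)}U_{(i)}\,.
\]
By \eqref{comm}, $U_{(j)}D=(D+1)U_{(j)}$ for $j\ge0$. Let $F_d$ be the space of vectors killed by every product of $d+1$ operators $U_{(j)}$ with $j\ge0$, and put $F_{-1}=0$. If $v\in F_d$ and $X$ is a product of $d$ such operators, then
\[
XDv=(D+d)Xv=d\,Xv\,.
\]
Hence $(D-d)F_d\subset F_{d-1}$.

A product of $d$ such operators maps $V_0^\ga$ to vectors of weight at most $-d$ and charge $\ga+d\al$. This charge has norm $(\ga|\ga)+2dk\ge(\ga|\ga)$. By Lemma \ref{lbound}, $V_0^\ga\subset F_d$ for large $d$. Therefore, the eigenvalues of $D$ on $V_0^\ga$ are non-negative integers, and $1+D$ is injective there.

Now suppose that $k<0$, and let $b=TU^{-1}$. Then $b$ commutes with $U$, and $b_{(-1)}U=-\al$. Applying \eqref{nop} to $\al_{(0)}y=ky$, we see that the right-hand side of \eqref{hom} is $(k+D')y$, where
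\[
D'=\sum_{i\ge0}U_{(-1-i)}b_{(i)}=-\sum_{i\ge1}i\,U_{(-1-i)}(U^{-1})_{(i-1)}\,.
\]
A product of $d$ operators $(U^{-1})_{(j)}$ with $j\ge0$ kills $V_0^\ga$ for large $d$. This follows as before, because $\ga-d\al$ has norm $(\ga|\ga)-2dk\ge(\ga|\ga)$. Since all modes of $U$ and $U^{-1}$ commute, $D'$ is nilpotent on $V_0^\ga$. Thus $k+D'$ is injective there.
\end{proof}

\subsection{Completions}

Let $\Ga$ be a free abelian group of finite rank. We regard its group algebra $\CC[\Ga]=\bigoplus_{c\in\Ga}\CC t^c$ as a vertex algebra of weight zero with $T=0$. Then $V\otimes\CC[\Ga]$ is graded by $\La\oplus\Ga$. Fix an injective homomorphism $\ell\colon\La\oplus\Ga\to\RR$.

\begin{definition}
The \emph{completion} of $V$ associated to $(\Ga,\ell)$ is $\hat V=\bigoplus_n\hat V_n$, where $\hat V_n$ consists of the formal sums
\[
v=\sum_{(\ga,c)\in\La\oplus\Ga}v_{\ga,c}\,t^c\,,\qquad v_{\ga,c}\in V^\ga_n\,,
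\]
in which, for every real $\rho$, only finitely many nonzero terms have $\ell(\ga,c)\le\rho$.
\end{definition}

A nonzero $v\in\hat V_n$ has a unique \emph{lowest term}, on which $\ell$ is minimal. We denote this minimum by $\nu(v)$, and set $\nu(0)=\infty$. Each $\hat V_n$ is complete with respect to $\nu$. All products extend to $\hat V$, and $\nu(a_{(j)}b)\ge\nu(a)+\nu(b)$. If $a_{(j)}b=0$, then the $j$-th product of the lowest terms of $a$ and $b$ vanishes as well.

The space $\hat V$ need not be a vertex algebra, since $a_{(j)}b$ can be nonzero for infinitely many $j>0$. By a \emph{homomorphism} into $\hat V$ we mean a linear map that preserves the weight, the vacuum and all products.

The next lemma is analogous to Schur's conjugation of a differential operator to its leading term in the ring of pseudo-differential operators \cite{Sch}.

\begin{lemma}\label{lstraight}
Suppose that\/ $u\in\hat V_0$ commutes with itself and has lowest term\/ $Ut^c$, where\/ $U\in V_0^\al$ and\/ $\al\ne0$. Then there is a homomorphism\/ $\psi\colon\hat V\to\hat V$ with\/ $\psi(u)=Ut^c$.
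\end{lemma}
\begin{proof}
The vector $U$ commutes with itself, so Proposition \ref{punit} applies to it. All maps below are $\CC[\Ga]$-linear, so we may assume that $c=0$. Write $u=U+y$, where $\nu(y)\ge\ell(\al)+\ep$ for some $\ep>0$.

Let $y'$ be the finite sum of the terms of $y$ on which $\ell<\ell(\al)+2\ep$. Since $\nu(y_{(j)}y)\ge2\ell(\al)+2\ep$, the equations $u_{(j)}u=0$ show that every term of $y'$ satisfies \eqref{coc}. By Lemma \ref{lpoin}, $y'=x_{(0)}U$ for some $x\in V_1\otimes\CC[\Ga]$ with $\nu(x)\ge\ep$.

The operator $x_{(0)}$ is a derivation of all products, preserves the weight, and increases $\nu$ by at least $\ep$. Hence $\psi_0=\exp(-x_{(0)})$ is an automorphism of $\hat V$, and
\[
\nu\bigl(\psi_0(u)-U\bigr)\ge\ell(\al)+2\ep\,.
\]
Repeating this step, we obtain automorphisms $\psi_i$ such that $\psi_i-1$ increases $\nu$ by at least $2^i\ep$, and
\[
\nu\bigl(\psi_i\cdots\psi_0(u)-U\bigr)\ge\ell(\al)+2^{i+1}\ep\,.
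\]
The compositions $\psi_i\cdots\psi_0$ converge to the required homomorphism.
\end{proof}

\subsection{The reduction step}

\begin{proposition}\label{pstep}
Let\/ $B$ be a graded vertex algebra, and let\/ $\ph\colon B\otimes V_H\to\hat V$ be a homomorphism into a completion of\/ $V$. Then\/ $V$ has an adapted subalgebra\/ $V_P$ with\/ $P\cong H$, such that\/ $B$ admits a homomorphism into a completion of the complement of\/ $V_P$.
\end{proposition}
\begin{proof}
Let $\de,\de'$ be an isotropic basis of $H$ with $(\de|\de')=1$. Put $u=\ph(e^\de)$ and $w^\pm=\ph(e^{\pm\de'})$. These vectors have weight zero and commute with themselves. They are nonzero, because $(e^\ga)_{(-1)}e^{-\ga}=\pm\vac$ for isotropic $\ga$. Moreover,
\begin{equation}\label{rel}
u_{(j)}w^+=0\quad(j\ge-1)\,,\qquad u_{(j)}w^-=0\quad(j\ge1)\,,\qquad w^+_{(-1)}w^-=\pm\vac\,.
\end{equation}

Let $Ut^c$ be the lowest term of $u$, where $U\in V_0^\al$. If $\al=0$, then $U$ is a nonzero multiple of $\vac$, and so $u_{(-1)}w^+\ne0$. This contradicts \eqref{rel}. Thus $\al\ne0$, and by Lemma \ref{lstraight} we can replace $\ph$ with $\psi\ph$ and assume that $u=Ut^c$.

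We say that a term of charge $\ga\in\La$ has \emph{level} $(\al|\ga)$. Levels are integers, and they add under all products. As $u$ now consists of a single term, the first two equations in \eqref{rel} hold for each term of $w^+$ and $w^-$, respectively. By Lemma \ref{lorder}, all terms of $w^+$ have level at least $1$, and all terms of $w^-$ have level at least $-1$. Since $\vac$ has level $0$, the third equation shows that the part $w$ of $w^+$ of level $1$ is nonzero.

The part of $w^+_{(j)}w^+$ of level $2$ is $w_{(j)}w$. Hence $w$ commutes with itself, and so does its lowest term $U't^{c'}$. By Proposition \ref{punit}, $U$ and $U'$ are exponential vectors of weight zero, whose charges $\al,\al'$ are isotropic and satisfy $(\al|\al')=1$. Together with their partners, they generate an adapted subalgebra $V_P$, where $P=\ZZ\al+\ZZ\al'\cong H$. Let $A$ be its complement.

Let $C\subset V$ be the subalgebra of all vectors that commute with $U$. It is graded by charge. By Lemma \ref{lorder}, it has no terms of negative level, so the projection onto its part $C^0$ of level $0$ is a homomorphism. The same lemma shows that $C^0$ is killed by all $\al_{(m)}$ with $m\ge0$. Hence
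\[
C^0\subset A\otimes F\,,\qquad F=\CC[\al_{(-1)},\al_{(-2)},\dots]\otimes\CC[U,U^{-1}]\subset V_P\,.
\]
The vertex algebra $F$ is commutative, and its vectors of positive weight form an ideal with quotient $\CC[\ZZ\al]$. Composing the two projections, we obtain a homomorphism
\[
\pi\colon C\otimes\CC[\Ga]\to A\otimes\CC[\ZZ\al\oplus\Ga]\,.
\]
Its target is graded by the subgroup $\La_P\oplus\ZZ\al\oplus\Ga$ of $\La\oplus\Ga$, and $\pi$ respects this grading.

Let $\hat A$ be the completion of $A$ associated to $\ZZ\al\oplus\Ga$ and the restriction of $\ell$. For $b\in B$, we have $u_{(j)}\ph(b)=0$ for all $j\ge0$, so every term of $\ph(b)$ lies in $C\otimes\CC[\Ga]$. Applying $\pi$ term by term gives a homomorphism $B\to\hat A$.
\end{proof}

\begin{theorem}\label{tred}
Let\/ $(V,\lieh)$ be a Cartan pair of index\/ $q$, and let\/ $B$ be a graded vertex algebra of at most countable dimension. If there is a homomorphism\/ $B\otimes V_{H^r}\to V$, then\/ $r\le q$. If moreover\/ $r=q$, then\/ $(V,\lieh)$ is split, and\/ $B$ admits a homomorphism into one of its cores.
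\end{theorem}
\begin{proof}
Embed $V$ in a completion with $\Ga=0$. By Lemma \ref{lcompl}, we can apply Proposition \ref{pstep} successively $r$ times. We obtain an adapted subalgebra $V_P\subset V$ with $P\cong H^r$, and a homomorphism $\ph\colon B\to\hat A$ into a completion of its complement. As $P\subset\La$, we have $r\le q$.

Let $r=q$. Then $A$ is a core, and each $A_n$ is finite dimensional by Lemma \ref{lfinite}. Hence $\hat A=A\otimes K$, where $K$ is the completed group algebra, which is a commutative $\CC$-algebra. The matrix coefficients of $\ph$ generate a unital subalgebra $R\subset K$ of at most countable dimension. The quotient of $R$ by a maximal ideal is a field extension of $\CC$ of at most countable dimension, so it equals $\CC$. Applying the resulting map $R\to\CC$ to the coefficients of $\ph$, we get a homomorphism $B\to A$.
\end{proof}

\section{Conjugacy and cancellation}\label{s5}

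In this section, we prove our main theorem. We then apply it to the cancellation problem and to the genus, and we treat endomorphisms by the same method.

\subsection{Conjugacy of Cartan subalgebras}

\begin{theorem}\label{tmain}
Let\/ $(V,\lieh)$ and\/ $(W,\liek)$ be Cartan pairs such that\/ $V\cong W$ as graded vertex algebras.
\begin{enumerate}
\item[(i)] The two pairs have the same index\/ $q$.
\item[(ii)] If\/ $(W,\liek)$ is split, then there is an isomorphism\/ $W\to V$ that preserves the conformal vectors and maps\/ $\liek$ onto\/ $\lieh$.
\item[(iii)] In general, such an isomorphism exists after both pairs are tensored with\/ $V_{E_8^k}$, for any\/ $k$ with\/ $8k>2q$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lstab}, both pairs become split after tensoring with $V_{E_8^k}$ for large $k$, and this does not change their indices. Applying Theorem \ref{tred} to the isomorphism and to its inverse, we obtain (i). Part (iii) follows from (ii) and Lemma \ref{lstab}.

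Let us prove (ii). By Theorem \ref{tred}, $(V,\lieh)$ is split, and every core of either pair admits a homomorphism into a core of the other. These homomorphisms are injective by Lemma \ref{ldual}. By Lemma \ref{lfinite}, we can choose a core $B$ of $W$ whose graded dimension is maximal for the coefficientwise partial order. There are embeddings
\[
B\hookrightarrow A\hookrightarrow B'\,,
\]
where $A$ is a core of $V$ and $B'$ is a core of $W$. By maximality, all three graded dimensions are equal. Thus the first embedding is an isomorphism $\theta\colon B\to A$.

The Cartan subalgebras $\lieh\cap A$ and $\theta(\liek\cap B)$ are abelian, act semisimply on the finite-dimensional Lie algebra $A_1$, and are their own centralizers in it. Hence they are Cartan subalgebras of $A_1$, and they are conjugate by a product of operators $\exp(x_{(0)})$ with $x\in A_1$. These operators are automorphisms of $A$ (cf.\ \cite{DN}). So we may assume that $\theta(\liek\cap B)=\lieh\cap A$.

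Next we check that $\theta$ preserves the conformal vectors (cf.\ \cite{Mo2}). The vector $a=\om_A-\theta(\om_B)$ satisfies $a_{(1)}=0$ on $A$. Since $A$ is of CFT type, skew-symmetry gives
\[
0=a_{(1)}\om_A=2a-TL_1a\,.
\]
Hence $a=Th$ for some $h\in A_1$, and $h_{(0)}=-a_{(1)}=0$. Then $h$ centralizes $\lieh\cap A$, so it belongs to $\lieh\cap A$. It is also orthogonal to all charges of $A$, which span $\lieh\cap A$. Therefore $h=0$ and $a=0$.

Finally, $W=B\otimes V_{P'}$ and $V=A\otimes V_P$ with $P'\cong P\cong H^q$. By Lemma \ref{lcompl}, the tensor product of $\theta$ with a lift of an isometry $P'\to P$ has the required properties.
\end{proof}

In particular, let $A$ be one of the vertex operator algebras in Example \ref{ecartan}. Then, for every $q\ge0$, any two Cartan subalgebras of $A\otimes V_{H^q}$ are conjugate under an automorphism that fixes the conformal vector.

\subsection{Cancellation}

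\begin{corollary}\label{ccancel}
Let each of\/ $A$ and\/ $B$ be either a strongly rational vertex operator algebra, or a simple vertex operator algebra of CFT type with zero weight-one space. Let\/ $L$ and\/ $M$ be nondegenerate even lattices of any signature, and suppose that
\[
A\otimes V_L\cong B\otimes V_M
\]
as graded vertex algebras. Then the Heisenberg commutants of\/ $A$ and\/ $B$ are isomorphic vertex operator algebras. If\/ $A_1=B_1=0$, then\/ $A\cong B$, and the lattices\/ $L$ and\/ $M$ lie in the same genus.
\end{corollary}
\begin{proof}
Tensoring with a lattice vertex algebra does not change the Heisenberg commutant. Hence the first claim follows from Example \ref{ecartan} and Theorem \ref{tmain}(iii). If $A_1=B_1=0$, the commutants are $A$ and $B$ themselves. Comparing the groups of charges then gives $L\oplus E_8^k\cong M\oplus E_8^k$. Thus $L$ and $M$ have the same signature and discriminant form, so they lie in the same genus \cite{N}.
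\end{proof}

\begin{example}
Let $V^\natural$ be the moonshine module. There are no lattices $L,M$ for which $V^\natural\otimes V_L\cong V_M$ as graded vertex algebras. More generally, if $V^\natural\otimes V_L\cong B\otimes V_M$ with $B$ strongly rational, then the Heisenberg commutant of $B$ is isomorphic to $V^\natural$.
\end{example}

Two strongly rational vertex operator algebras $A$ and $B$ lie in the same \emph{hyperbolic genus} if there is an isomorphism of conformal vertex algebras $A\otimes V_H\to B\otimes V_H$ that matches the Cartan subalgebras of Example \ref{ecartan} (see \cite{Mo1,MR}). Theorem \ref{tmain}(ii) with $q=1$ gives the following intrinsic description.

\begin{corollary}\label{cgenus}
Strongly rational vertex operator algebras\/ $A$ and\/ $B$ lie in the same hyperbolic genus if and only if\/ $A\otimes V_H\cong B\otimes V_H$ as graded vertex algebras.
\end{corollary}

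\begin{remark}
M\"oller and Rayhaun \cite{MR} showed that two holomorphic strongly rational vertex operator algebras lie in the same hyperbolic genus if and only if they have the same central charge and isomorphic Heisenberg commutants. By Theorem \ref{tmain}, this is also equivalent to the existence of a graded isomorphism $A\otimes V_{H^q}\cong B\otimes V_{H^r}$ for some $q$ and $r$. Thus further hyperbolic planes produce no new coincidences among holomorphic algebras.
\end{remark}

\subsection{Endomorphisms}

We conclude with an analog of Dixmier's question \cite{Di} about endomorphisms of the Weyl algebra.

\begin{theorem}\label{tend}
If\/ $(V,\lieh)$ is a split Cartan pair, then every graded endomorphism of\/ $V$ is an automorphism.
\end{theorem}
\begin{proof}
Write $V=A\otimes V_P$, where $A$ is a core of maximal graded dimension. An endomorphism $\ph$ is injective by Lemma \ref{ldual}. By Lemma \ref{lsplit}, $V=B\otimes\ph(V_P)$ for a subalgebra $B$ containing $\ph(A)$. The algebra $B$ has no proper nonzero ideals, because $V$ has none. Hence Theorem \ref{tred} gives an embedding of $B$ into a core $A'$. From $A\cong\ph(A)\subset B\hookrightarrow A'$ and the maximality of $A$, we get $B=\ph(A)$. Therefore $\ph$ is surjective.
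\end{proof}

\end{document}
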